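\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\hR}{\hat{\mathcal R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\br}[2]{\langle #1;#2\rangle}
\allowdisplaybreaks

\title{Raising and Lowering Operators\\ for Koornwinder Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit family of $q$-difference operators, of first order in each variable, which add or remove any box of the partition indexing a six-parameter Koornwinder polynomial in $n$ variables. For $n=1$ they are Sahi's operators for Askey--Wilson polynomials. We prove that their total order is the least possible, and we classify the operators that shift the partition by an arbitrary vector. We also answer a question of Kirillov and Noumi. No $q$-difference operator independent of the partition $\lambda$ adds a column of height $m$. The least number of operators whose linear combinations do so is $2^m$, and the coefficients can be taken to be powers of $q^{|\lambda|}$.
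\end{abstract}

\section{Introduction}

Macdonald polynomials of type $A$ can be built one column at a time. Kirillov--Noumi \cite{kin,kin1} and Lapointe--Vinet \cite{lv} found operators, independent of $\lambda$, which send $J_\lambda$ to $J_{\lambda+(1^m)}$ whenever $\lambda$ has at most $m$ parts. Kirillov and Noumi asked \cite[Remark 5.3]{kin} for an analogue for the Koornwinder polynomials \cite{ko} of type $BC_n$.

For $n=1$ these are the Askey--Wilson polynomials. Operators that raise and lower their degree, and depend on that degree, were obtained by Bangerezako \cite{b}, Koornwinder \cite{ko2} and Sahi \cite{sa}, and the last paper proposes the extension to $n$ variables. In higher rank, Koornwinder \cite{ko1} treated one-row $BC_2$ Jacobi polynomials with two equal parameters, and Di Francesco and Kedem \cite{dk} treated the $q$-Whittaker limits of the Macdonald polynomials of classical type. The \emph{nonsymmetric} Koornwinder polynomials are created by the intertwiners of \cite{sa2}; see \cite{cgr} for recent formulas. There is also a general way to obtain raising operators: apply a Pieri rule and remove the unwanted terms with the commuting difference operators, as is done for Jack polynomials in \cite{glp}. This proves existence, but does not show how small the operators or their constants can be.

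In this paper we treat all $n$, all partitions and all six parameters. Theorem~\ref{main} gives a closed formula for an operator $R(u)$ which adds or removes any prescribed box, according to the value of the scalar $u$. It contains the main theorem of \cite{sa} as the case $n=1$. Theorem~\ref{class} finds all operators that shift $\lambda$ by a given vector and depend polynomially on the $q^{\pm\lambda_i}$. It shows that $R(u)$ is essentially unique, and Theorem~\ref{order} shows that its order cannot be reduced.

Theorem~\ref{columns} deals with the question of Kirillov and Noumi. The literal analogue of their operators does not exist. An analogue does exist once dependence on the degree $|\lambda|$ is allowed, and we find the exact number of terms that it needs.

Two ideas in the proofs come from earlier work. The first is Sahi's factorization of the Askey--Wilson operator in the Hecke algebra \cite{sa}, which we extend to the commuting operators of van Diejen \cite{v1}. (The two factors are relatives of the first order operators of Rains \cite{r}.) The second is the use of duality to transfer an operator to the spectral variables, as in \cite{v2,dk}.

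\section{The difference operators}

\subsection{Koornwinder polynomials}

Let $q,t,a,b,c,d$ be indeterminates, and let $\F$ be the extension of $\mathbb Q(q,t,a,b,c,d)$ by square roots that is used in \cite{sa2}. It contains the dual parameters
\[
\hat a=(abcd/q)^{1/2},\qquad \hat b=ab/\hat a,\qquad \hat c=ac/\hat a,\qquad \hat d=ad/\hat a .
\]
The group $W$ of permutations and inversions of the variables acts on $\cR=\F[x_1^{\pm1},\dots,x_n^{\pm1}]$, and ``symmetric'' means $W$-invariant. For $\kappa\in\Z^n$ put $|\kappa|=\sum|\kappa_i|$, and let $\cR_N$ be the span of the $x^\kappa$ with $|\kappa|\le N$. The unit vectors are $\epsilon_1,\dots,\epsilon_n$. A hat on an object means that the parameters are replaced by their duals, and $x$ by $z=(z_1,\dots,z_n)$.

Let $\tau_i$ be the shift $x_i\mapsto qx_i$. A \emph{difference operator} is a finite sum $\sum p_\kappa\tau^\kappa$ with $p_\kappa\in\F(x)$, and its \emph{order} is the largest $|\kappa|$ that occurs. These operators form an algebra $\cD$. By linear independence of characters, a difference operator is determined by its action on $\cR^W$. In particular it commutes with $W$ if it preserves $\cR^W$.

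We write $(y)_k=\prod_{l=0}^{k-1}(1-q^ly)$ and $(y,y',\dots)_k=(y)_k(y')_k\cdots$, and put
\begin{gather*}
A(y)=\frac{(1-ay)(1-by)(1-cy)(1-dy)}{(1-y^2)(1-qy^2)},\qquad v(y)=\frac{1-ty}{1-y},\\
\br yu=y+y^{-1}-u-u^{-1}=(y-u^{-1})(1-u/y).
\end{gather*}
A partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ determines two points $x(\lambda)$ and $z(\lambda)$, with coordinates
\[
x_i(\lambda)=at^{n-i}q^{\lambda_i},\qquad z_i(\lambda)=\hat at^{n-i}q^{\lambda_i}.
\]
A statement holds for \emph{almost all} $\lambda$ if it holds whenever $z(\lambda)$ lies outside some fixed hypersurface. The points $x(\lambda)$, and the points $z(\lambda)$, for such $\lambda$ are Zariski dense.

The Koornwinder polynomial $P_\lambda$ is the symmetric eigenfunction of
\begin{equation}\label{K}
D=\sum_{i,\pm}A(x_i^{\pm1})\prod_{j\ne i}v(x_i^{\pm1}x_j)v(x_i^{\pm1}/x_j)\,(\tau_i^{\pm1}-1)
\end{equation}
with eigenvalue $\hat at^{n-1}\sum_i\br{z_i(\lambda)}{z_i(0)}$ and lexicographically leading term $x^\lambda$. The $P_\lambda$ with $|\lambda|\le N$ form a basis of $\cR_N^W$. The value $P_\lambda(x(0))$ is a known nonzero product, and the normalized polynomials $\Phi_\lambda=P_\lambda/P_\lambda(x(0))$ satisfy the duality relation \cite{v2}, \cite[Corollary 7.5]{sa2}
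\begin{equation}\label{dual}
\Phi_\lambda(x(\mu))=\hat\Phi_\mu(z(\lambda)).
\end{equation}

\subsection{Raising and lowering operators}

For $\eta\in\{0,\pm1\}^n$ let $I=\{i:\eta_i\ne0\}$, put $y_i=x_i^{\eta_i}$ for $i\in I$, and define
\begin{align*}
A_\eta&=\prod_{i\in I}A(y_i)\prod_{\substack{i,j\in I\\ i<j}}v(y_iy_j)\prod_{i\in I,\ k\notin I}v(y_ix_k)v(y_i/x_k),\\
\nabla_\eta&=\sum_{I=J\sqcup K}(-1)^{|K|}\prod_{\substack{i,j\in J\\ i<j}}v(qy_iy_j)\prod_{j\in J,\ k\in K}v(y_j/y_k)\prod_{\substack{k,l\in K\\ k<l}}v\Big(\frac1{qy_ky_l}\Big)\prod_{j\in J}\tau_j^{\eta_j}.
\end{align*}
For $0\le r\le n$ put $\rho_r=\prod_{i=1}^r(\hat at^{n-i})$ and
\begin{gather*}
D_r=\frac1{\rho_r}\sum_{|\eta|=r}A_\eta\nabla_\eta,\qquad
D_r^+=\frac1{\rho_r}\sum_{|\eta|=r}\Big(\sum_{i\in I}y_i\Big)A_\eta\nabla_\eta,\\
D_r^\circ=\frac1{\rho_r}\sum_{|\eta|=r}\Big(\sum_{k\notin I}(x_k+x_k^{-1})\Big)A_\eta\nabla_\eta .
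\end{gather*}
Up to normalization the $D_r$ are van Diejen's operators \cite{v1}. We also need the scalars
\begin{gather*}
\pi_k(u)=\prod_{l=0}^{k-1}\br{\hat at^l}{u},\qquad
\omega_k(u)=(\hat at^{k-1}-u^{-1})\,\pi_{k-1}(u),\qquad
\{k\}=\sum_{l=0}^{k-1}t^{-l},\\
\beta(u)=\frac{e_1u/\hat a-e_3u^2/\hat a^2}{1-qu^2},\qquad e_1=a+b+c+d,\qquad e_3=abc+abd+acd+bcd,
\end{gather*}
with $\omega_0=0$. Our operator is
\begin{equation}\label{R}
R(u)=\sum_{k=0}^n\Big[\pi_k(u)\,D^+_{n-k}+\omega_k(u)\big(D^\circ_{n-k}-\{k\}\,\beta(u)\,D_{n-k}\big)\Big].
\end{equation}

\begin{theorem}\label{main}
Let $\lambda$ be any partition, let $z=z(\lambda)$, and let $u=z_i^{\pm1}$ for some $i$. Then
\[
R(u)\,\Phi_\lambda=\gamma\,\Phi_{\lambda\pm\epsilon_i},\qquad
\gamma=-\frac{(1-\hat au)(1-\hat bu)(1-\hat cu)(1-\hat du)}{au\,(1-qu^2)}\prod_{j\ne i}\br{z_j}{tu}.
\]
The constant $\gamma$ vanishes exactly when $\lambda\pm\epsilon_i$ is not a partition, and then the right side is read as zero.
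\end{theorem}

The proof occupies the next section. We first make three remarks.
\begin{enumerate}\itemsep=0pt
\item The operator $R(\hat at^{n-i}q^{j-1})$ adds the box $(i,j)$, whatever the rest of the diagram is. Applying these operators to $1$ in the order of any standard tableau of shape $\lambda$ gives a Rodrigues formula for $\Phi_\lambda$.
\item For $n=1$, the operator written $D'z$ in \cite{sa} acts on symmetric polynomials as
\[
q\hat aD_1^++(abcd-1)(x_1+x_1^{-1})+e_1-e_3 .
\]
Substituting this shows that the two operators of \cite[Theorem 2]{sa} are $q\hat aR(z_1^{\pm1})$.
\item The theorem is an identity of rational functions in the parameters, so it can be specialized wherever both sides are defined.
\end{enumerate}

\section{The Hecke algebra approach}

\subsection{The Hecke algebra}

Let $s_0$ be the substitution $x_1\mapsto q/x_1$, let $s_n$ invert $x_n$, and let $s_i$ exchange $x_i$ and $x_{i+1}$ for $0<i<n$. Write $A=\alpha\alpha_0$, where
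\[
\alpha(y)=\frac{(1-ay)(1-by)}{1-y^2},\qquad \alpha_0(y)=\frac{(1-cy)(1-dy)}{1-qy^2}.
\]
Noumi's operators \cite{n}, normalized as in \cite{sa}, are $T_i=t_i+\varphi_i(s_i-1)$ with
\[
(t_0,\varphi_0)=(-cd/q,\ \alpha_0(x_1^{-1})),\quad (t_i,\varphi_i)=(t,\ v(x_i/x_{i+1})),\quad (t_n,\varphi_n)=(-ab,\ \alpha(x_n)).
\]
They satisfy the braid relations of type $\widetilde C_n$ and $(T_i-t_i)(T_i+1)=0$, and they preserve each $\cR_N$. Let $H$ be the algebra they generate, $H_W$ the subalgebra generated by $T_1,\dots,T_n$, and $\cH=\cR H$ the double affine Hecke algebra. For $f\in\cR$ the definition gives
\begin{equation}\label{leib}
T_i\circ f=(s_if)\,T_i+\partial_if,\qquad \partial_if=(t_i-\varphi_i)(f-s_if)=T_i(f)-t_i\,s_if .
\end{equation}
Hence $H\cR_N\subset\cR_NH$ in $\cH$.

Let $U$ be the idempotent multiple of $\sum_{w\in W}T_w$. It projects $\cR$ onto $\cR^W$, and $UT_i=t_iU$ for $i\ge1$. With $y_i=x_i^{-1}$ one has \cite[(5.5.14)]{m}
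\begin{equation}\label{symm}
\sum_{w\in W}T_wf=\sum_{w\in W}w\Big(f\prod_i\alpha(y_i)\prod_{i<j}v(y_iy_j)v(y_i/y_j)\Big),
\end{equation}
and similarly for parabolic subgroups. Every element of $\cH$ acts on $\cR^W$ as a unique difference operator, which we say it \emph{induces}. Let $\cA$ be the algebra of difference operators induced by $U\cH$.

For $0\le r\le n$ define
\[
N_r=\sum_{w\in\langle s_0,\dots,s_{r-1}\rangle}(-t_0)^{-\ell_0(w)}\,T_w ,
\]
where $\ell_0(w)$ counts the letters $s_0$ in a reduced word for $w$. For $n=r=1$, the first assertion below is the factorization through $(T_1+1)(T_0-t_0)$ found in \cite{sa}.

\begin{lemma}\label{factor}
Up to a nonzero constant, $D_r$, $D_r^+$ and $D_r^\circ$ are induced by $UhN_r$, where respectively
\[
h=1,\qquad h=\sum_{i\le r}x_i^{-1},\qquad h=\sum_{k>r}(x_k+x_k^{-1}).
\]
In particular they lie in $\cA$ and are induced by elements of $\cR_1H$.
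\end{lemma}

\begin{proof}
The case $r=0$ is clear. Let $r\ge1$, $\eta=-\epsilon_1-\dots-\epsilon_r$, $y_i=x_i^{-1}$ and $Q=\prod_{i\le r}\alpha_0(y_i)$. We first show that $N_r$ induces a nonzero multiple of $Q\nabla_\eta$.

The group $\langle s_0,\dots,s_{r-1}\rangle$ is generated by $S_r$ and the flips $y_j\mapsto1/(qy_j)$, $j\le r$. On $\cR^W$ the $j$th flip acts as $\tau_j^{-1}$. So $Q^{-1}N_r$ induces an operator $\sum_Jp_J\prod_{j\in J}\tau_j^{-1}$, summed over $J\subset\{1,\dots,r\}$.

The sum defining $N_r$ factors as a sum over the minimal representatives of the cosets $wS_r$, times a sum over $S_r$. The second factor acts on $\cR^W$ by a nonzero scalar. Only the longest representative $s_{i_1}s_{i_2}\cdots=s_0(s_1s_0)\cdots(s_{r-1}\cdots s_0)$ contributes to $J=\{1,\dots,r\}$, and it does so through the coefficient
\[
\varphi_{i_1}\cdot s_{i_1}(\varphi_{i_2})\cdot s_{i_1}s_{i_2}(\varphi_{i_3})\cdots=Q\prod_{i<j\le r}v(qy_iy_j).
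\]
This determines $p_{\{1,\dots,r\}}$ up to a nonzero constant.

The quadratic relations give $T_0N_r=-N_r$, and $T_iN_r=tN_r$ for $0<i<r$. Since $\varphi_0+s_0(\varphi_0)=t_0+1$, the equation $T_0f=-f$ says that $s_0$ changes the sign of $f/\varphi_0$. Thus $Q^{-1}N_rf$ is $S_r$-invariant and changes sign under every flip. It follows that $p_J$ is $(-1)^{|K|}$ times the result of flipping, in $p_{\{1,\dots,r\}}$, the variables in the complement $K$ of $J$. These are the coefficients of $\nabla_\eta$.

For symmetric $f$, the function $hQ\nabla_\eta f$ is invariant under the stabilizer $W_\eta$ of $\eta$. The product in \eqref{symm} is the $W_\eta$-invariant function $A_\eta/Q$ times the analogous product for $W_\eta$. The sum of the latter product over $W_\eta$ is the nonzero constant $\sum_{w\in W_\eta}T_w(1)$. So $UhN_rf$ is a fixed nonzero multiple of $\sum_{w\in W/W_\eta}w(hA_\eta\nabla_\eta f)$, as claimed.
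\end{proof}

\subsection{Duality}

We use the following results of \cite{sa2}.
\begin{enumerate}\itemsep=0pt
\item[(S1)] Suitable scalar multiples $Y_i$ of $(T_i\cdots T_{n-1})(T_n\cdots T_0)(T_1^{-1}\cdots T_{i-1}^{-1})$ commute, and $f(Y)\Phi_\lambda=f(z(\lambda))\Phi_\lambda$ for symmetric $f$ (Section 2).
\item[(S2)] $\cR$ is the direct sum of irreducible $H$-modules $\cR^\lambda$ of dimension $|W\lambda|$, and $U\cR^\lambda=\F\Phi_\lambda$ (Corollaries 6.4 and 6.6).
\item[(S3)] There is an $\F$-linear anti-isomorphism $*:\cH\to\hat\cH$ with $T_i^*=\hat T_i$, $x_i^*=\hat Y_i^{-1}$ and $Y_i^*=z_i^{-1}$ for $1\le i\le n$. The functional $S(h)=(h1)(x(0)^{-1})$ satisfies $S(h)=\hat S(h^*)$ (Theorem 7.3).
\end{enumerate}

Call $p\in\F(x)$ \emph{bounded} if its lexicographically leading exponent is at most $0$. It then has a limit $p(\infty)$, obtained by sending $x_1,x_2,\dots$ to infinity in turn. If $L=\sum p_\kappa\tau^\kappa$ has bounded coefficients, we define the Laurent polynomial
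\[
\sigma(L)=\sum p_\kappa(\infty)\,\frac{z^\kappa}{z(0)^\kappa},\qquad\text{so that}\qquad
\sigma(L)(z(\lambda))=(x^{-\lambda}LP_\lambda)(\infty).
\]
All transforms of the $\varphi_i$ by words in $s_0,\dots,s_n$ are bounded. Hence $\sigma(x_1^{-1}L)$ is defined whenever $L$ is induced by an element of $\cR_1H$.

Write $z^{(i)}$ for $z$ with $z_i$ omitted, and put
\[
V(u;z^{(i)})=\frac{\hat A(u)}a\prod_{j\ne i}\frac{\br{z_j}{tu}}{\br{z_j}u}
=\frac{\hat A(u)}{at^{n-1}}\prod_{j\ne i}v(uz_j)v(u/z_j).
\]
The function $V(z_i^{\pm1};z^{(i)})$ is regular at every $z(\lambda)$. For the upper sign it vanishes there exactly when $\lambda_{i-1}=\lambda_i$. For the lower sign it vanishes exactly when $\lambda_{i+1}=\lambda_i$, where $\lambda_{n+1}=0$. So it vanishes exactly when $\lambda\pm\epsilon_i$ is not a partition.

\begin{lemma}\label{pieri}
{\rm(a)} For $L\in\cA$ there is a unique $L^*\in\hat\cA$ such that
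$(L\Phi_\lambda)(x(\mu))=(L^*\hat\Phi_\mu)(z(\lambda))$ for all partitions $\lambda$, $\mu$.

{\rm(b)} Suppose also that $L$ is induced by an element of $\cR_1H$. Then $g(z_1;z^{(1)})=\sigma(x_1^{-1}L)$ is symmetric in $z^{(1)}$, and for every $\lambda$, with $z=z(\lambda)$,
\[
L\Phi_\lambda=(L\Phi_\lambda)(x(0))\,\Phi_\lambda+\sum_{i,\pm}g(z_i^{\pm1};z^{(i)})\,V(z_i^{\pm1};z^{(i)})\,(\Phi_{\lambda\pm\epsilon_i}-\Phi_\lambda).
\]
\end{lemma}

\begin{proof}
(a) By (S1) and \eqref{dual}, $(\hat\Phi_\mu(Y)f)(x(0)^{-1})=f(x(\mu))$ when $f$ is one of the $\Phi_\lambda$, and hence for all symmetric $f$. If $UhU$ induces $L$, then (S3) gives
\[
(L\Phi_\lambda)(x(\mu))=S\big(\hat\Phi_\mu(Y)\,UhU\,\Phi_\lambda(x)\big)
=\hat S\big(\Phi_\lambda(\hat Y)\,\hat Uh^*\hat U\,\hat\Phi_\mu(z)\big).
\]
By the same reasoning on the dual side, the last expression is $(L^*\hat\Phi_\mu)(z(\lambda))$, where $L^*$ is induced by $\hat Uh^*\hat U$. Uniqueness follows from density.

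(b) Write $L^*=\sum p_\nu(z)\hat\tau^\nu$. By (a), \eqref{dual} and density,
$L\Phi_\lambda=\sum p_\nu(z(\lambda))\Phi_{\lambda+\nu}$ for almost all $\lambda$. Since $L\Phi_\lambda\in\cR_{|\lambda|+1}$, we get $p_\nu=0$ when $\nu_1+\dots+\nu_n>1$. As $L^*$ commutes with $W$, it follows that $p_\nu=0$ when $|\nu|>1$.

Let $l_\lambda$ be the leading coefficient of $\Phi_\lambda$. Comparing coefficients of $x^{\lambda+\epsilon_1}$ gives $p_{\epsilon_1}=g\,l_\lambda/l_{\lambda+\epsilon_1}$ at $z(\lambda)$. When $L$ is multiplication by $\sum(x_i+x_i^{-1})$ we have $g=1$, and the eigenvalue of \eqref{K} shows that $L^*$ is $\hat D/(at^{n-1})$ plus a constant. Therefore, for almost all $\lambda$,
\begin{equation}\label{lead}
l_\lambda/l_{\lambda+\epsilon_1}=V(z_1;z^{(1)})\quad\text{at }z=z(\lambda).
\end{equation}
So $p_{\epsilon_1}=gV$ in general. By $W$-invariance, $g$ is symmetric in $z^{(1)}$ and
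\[
L^*=L^*(1)+\sum_{i,\pm}g(z_i^{\pm1};z^{(i)})\,V(z_i^{\pm1};z^{(i)})\,(\hat\tau_i^{\pm1}-1).
\]
These coefficients are regular at every $z(\lambda)$, and they vanish for the shifts that leave the set of partitions. Also $L^*(1)(z(\lambda))=(L\Phi_\lambda)(x(0))$, by (a) with $\mu=0$. Hence, for every $\lambda$, the asserted identity holds at all the points $x(\mu)$, and so identically.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Define symmetric Laurent polynomials $E_0=1,E_1,\dots,E_n$ by the expansion (cf.\ \cite{v1,kns})
\begin{equation}\label{gen}
\prod_{j=1}^n\br{z_j}u=\sum_{k=0}^nE_{n-k}(z)\,\pi_k(u).
\end{equation}
They generate $\hR^W$. Let $E'_r$ be the same polynomials in the $n-1$ variables $z^{(1)}$, with $E'_{-1}=E'_n=0$. From $\br{z_1}u=\br{z_1}{\hat at^k}+\br{\hat at^k}u$ we get
\begin{equation}\label{rec}
E_r=E'_r+\br{z_1}{\hat at^{n-r}}\,E'_{r-1}.
\end{equation}

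\begin{lemma}\label{symbols}
We have $D_r\Phi_\lambda=E_r(z(\lambda))\Phi_\lambda$, and
\[
\sigma(x_1^{-1}D_r^+)=(z_1-\hat at^{n-r})E'_{r-1},\qquad \sigma(x_1^{-1}D_r^\circ)=E'_r .
\]
\end{lemma}

\begin{proof}
Let $|\eta|=r$ and $\eta'=(\eta_2,\dots,\eta_n)$. As $x_1\to\infty$ in the coefficients, $A_\eta\nabla_\eta$ tends to $A_{\eta'}\nabla_{\eta'}$ times
\[
t^r,\qquad \hat a^2t^{2n-r-1}(t^{r-1}\tau_1-1),\qquad \tau_1^{-1}-t^{r-1}
\]
for $\eta_1=0,1,-1$ respectively. Assume by induction that $\sigma(D_r)=E_r$ holds in $n-1$ variables. After division by $\rho_r$, the three kinds of terms contribute
\[
E'_r,\qquad (z_1-\hat at^{n-r})E'_{r-1},\qquad (z_1^{-1}-\hat a^{-1}t^{r-n})E'_{r-1}
\]
to $\sigma(D_r)$. Their sum is $E_r$ by \eqref{rec}. In $x_1^{-1}D_r^\circ$ only the first kind survives the limit, and in $x_1^{-1}D_r^+$ only the second. Finally $\sigma(x_1^{-1}D_r)=0$, so Lemma~\ref{pieri} shows that $\Phi_\lambda$ is an eigenfunction of $D_r$. The eigenvalue must be $\sigma(D_r)(z(\lambda))$.
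\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma~\ref{pieri}(b) to $R(u)$, regarding $u$ as a scalar. By Lemma~\ref{symbols} and \eqref{gen},
\[
\sigma(x_1^{-1}R(u))=\sum_{k=0}^{n-1}\big[(z_1-\hat at^k)\pi_k(u)+\omega_{k+1}(u)\big]E'_{n-1-k}
=(z_1-u^{-1})\prod_{j\ge2}\br{z_j}u .
\]
Now let $z=z(\lambda)$ and $u=z_i^{\pm1}$. In the sum of Lemma~\ref{pieri}(b), the terms with index other than $i$ contain the factor $\br{z_i}u=0$. The term with index $i$ and the opposite sign contains $z_i^{\mp1}-u^{-1}=0$. The remaining coefficient is
\[
(u-u^{-1})\prod_{j\ne i}\br{z_j}u\cdot V(u;z^{(i)})=\gamma .
\]
This proves the assertion about the vanishing of $\gamma$, and it gives
\[
R(u)\Phi_\lambda=\gamma\,\Phi_{\lambda\pm\epsilon_i}+\big[(R(u)\Phi_\lambda)(x(0))-\gamma\big]\Phi_\lambda .
\]

It remains to show that the bracket is zero. All coefficients of $A_\eta$ and $\nabla_\eta$ are regular at $x(0)$. There $A_\eta$ contains the factor $A(1/a)=0$ if $\eta_n=-1$, and the factor $v(x_{j+1}/x_j)=0$ if $\eta_j<\eta_{j+1}$. So only $\eta=\epsilon_1+\dots+\epsilon_r$ contributes to the values of $D_r\Phi_\lambda$, $D_r^+\Phi_\lambda$ and $D_r^\circ\Phi_\lambda$ at $x(0)$. With $k=n-r$, these values are therefore
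\[
E_r(z),\qquad \big(at^{n-1}\{n\}-at^{k-1}\{k\}\big)E_r(z),\qquad (at^{k-1}+a^{-1})\{k\}E_r(z).
\]
We have $\sum_kE_{n-k}(z)\pi_k(u)=0$ by \eqref{gen}, and $\pi_k=(1-t^{1-k}u/\hat a)\,\omega_k$ for $k\ge1$. Hence
\begin{equation}\label{value}
(R(u)\Phi_\lambda)(x(0))=\Big(\frac1a+\frac{au}{\hat a}-\beta(u)\Big)\sum_k\{k\}\,\omega_k(u)\,E_{n-k}(z).
\end{equation}
Expanding the numerator shows that the first factor is
\[
\frac{(1-\hat bu)(1-\hat cu)(1-\hat du)}{a(1-qu^2)} .
\]
For the second factor we use the telescoping product
\[
\frac{\pi_k(tu)}{\pi_k(u)}=\frac{(1-\hat at^ku)(\hat a-tu)}{(1-\hat au)(\hat at^k-tu)}
=1+\frac{\hat a(1-t^k)(1-tu^2)}{(1-\hat au)(\hat at^k-tu)},
\]
which gives the identity of Laurent polynomials
\[
\br u{tu}\,\{k\}\,\omega_k(u)=(\hat a-u^{-1})\big(\pi_k(tu)-\pi_k(u)\big).
\]
Multiply by $E_{n-k}(z)$, sum using \eqref{gen}, and cancel $\br u{tu}=\br{z_i}{tu}\ne0$. The sum in \eqref{value} becomes $(\hat a-u^{-1})\prod_{j\ne i}\br{z_j}{tu}$. Thus \eqref{value} equals $\gamma$.
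\end{proof}

\section{Arbitrary shifts}

\subsection{Ladder operators}

We now consider elements $L(z)$ of $\cD\otimes\hR$, that is, difference operators in $x$ which are Laurent polynomials in the parameters $z$. We call $L$ a \emph{ladder operator of shift} $\nu\in\Z^n$ if $L(z(\lambda))\Phi_\lambda\in\F\Phi_{\lambda+\nu}$ for almost all $\lambda$. We call $L$ \emph{trivial} if it lies in the left ideal generated by the $D_r-E_r(z)$. Put
\[
\Gamma_\nu(z)=\prod_{\substack{\xi=\pm\epsilon_i\\ \xi\cdot\nu>0}}(\hat az^\xi,\hat bz^\xi,\hat cz^\xi,\hat dz^\xi)_{\xi\cdot\nu}
\prod_{\substack{\xi=\pm\epsilon_i\pm\epsilon_j,\ i<j\\ \xi\cdot\nu>0}}(tz^\xi)_{\xi\cdot\nu}.
\]
At $z(\lambda)$ only the factors $(\hat a/z_n)_{-\nu_n}$ and $(tz_{i+1}/z_i)_{\nu_{i+1}-\nu_i}$ can vanish. So $\Gamma_\nu(z(\lambda))=0$ exactly when $\lambda+\nu$ is not a partition. For $\delta=\pm\epsilon_i$ and $u=z^\delta$, Theorem~\ref{main} says that
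\[
R_\delta(z)=-au(-tu)^{n-1}(1-qu^2)R(u)
\]
is a ladder operator sending $\Phi_\lambda$ to $\Gamma_\delta(z(\lambda))\Phi_{\lambda+\delta}$.

\begin{theorem}\label{class}
For each $\nu\in\Z^n$ there is $L_\nu\in\cA\otimes\hR$, of order at most $n(n+1)/2$, such that
\[
L_\nu(z(\lambda))\,\Phi_\lambda=\Gamma_\nu(z(\lambda))\,\Phi_{\lambda+\nu}\qquad\text{for all partitions }\lambda .
\]
Every ladder operator of shift $\nu$ is the sum of $fL_\nu$ and a trivial operator, for a unique $f\in\hR$. For $|\nu|=1$ one can take $L_\nu=R_\nu$.
\end{theorem}

\begin{theorem}\label{order}
A nontrivial ladder operator of shift $\pm\epsilon_i$ has order at least $n$. This bound is attained by $R_{\pm\epsilon_i}$.
\end{theorem}

We begin by rewriting the definition. Let $L=\sum p_\kappa(x,z)\tau^\kappa$. Call $\mu$ \emph{admissible} if all the $\mu+\kappa$ are partitions and no $p_\kappa$ has a pole at $x=x(\mu)$. Almost all $\mu$ are admissible. For these, \eqref{dual} gives
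\begin{equation}\label{Fmu}
(L(z(\lambda))\Phi_\lambda)(x(\mu))=F_\mu(z(\lambda)),\qquad F_\mu(z)=\sum_\kappa p_\kappa(x(\mu),z)\,\hat\Phi_{\mu+\kappa}(z).
\end{equation}
By density, $L$ is a ladder operator of shift $\nu$ if and only if there is a rational function $\Gamma$ with $F_\mu(z)=\Gamma(z)\hat\Phi_\mu(q^\nu z)$ for all admissible $\mu$. We call $\Gamma$ the \emph{multiplier} of $L$. Two consequences are immediate.
\begin{enumerate}\itemsep=0pt
\item[(L1)] For $w\in W$, $L(wz)$ is a ladder operator of shift $w^{-1}\nu$ with multiplier $\Gamma(wz)$. Note also that $\Gamma_\nu(wz)=\Gamma_{w^{-1}\nu}(z)$.
\item[(L2)] If $\Gamma=\Gamma_\nu$, then $L(z(\lambda))\Phi_\lambda=\Gamma_\nu(z(\lambda))\Phi_{\lambda+\nu}$ for every partition $\lambda$.
\end{enumerate}

\subsection{Trivial operators}

Let $\cY_N$ be the span of the $Y^\kappa$ with $|\kappa|\le N$. For $f\in\hR$ write $f^\dagger=f(Y^{-1})$. Applying the inverse of $*$ to the dual of \eqref{leib} for $s_if$, we get for $i\ge1$
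\begin{equation}\label{bern}
T_if^\dagger=(s_if)^\dagger T_i+(\hat\partial_if)^\dagger,\qquad\text{and hence}\qquad
T_if^\dagger\Phi_\lambda=(\hat T_if)^\dagger\Phi_\lambda .
\end{equation}

\begin{lemma}\label{basis}
We have $H=\F[Y^{\pm1}]H_W$. The $Y^\kappa$ with $|\kappa|\le N$ induce an $\F(x)$-basis of the difference operators of order at most $N$.
\end{lemma}

\begin{proof}
By \eqref{bern}, $H_W\cY_N\subset\cY_NH_W$. Also $T_0\in H_WY_1$, and each $Y_i^{\pm1}$ involves $T_0$ only once. So $\cY_NH_W$ is the span of the words in the $T_i$ with at most $N$ letters $T_0$. Since $\F(x)+\F(x)T_i=\F(x)+\F(x)s_i$, these words have the same $\F(x)$-span as the corresponding words in the $s_i$. The latter are the elements $\tau^\kappa w$ with $|\kappa|\le N$ and $w\in W$. Thus the induced operators span, and by counting they form a basis.
\end{proof}

Let $\cB$ be the quotient of $\F[Y^{\pm1}]\otimes\hR$ by the relations $E_r(Y)=E_r(z)$. The $|W|$ products
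\[
\prod_iY_i^{j_i}(Y_i+Y_i^{-1})^{k_i},\qquad j_i\in\{0,1\},\quad 0\le k_i\le n-i,
\]
form a basis of $\F[Y^{\pm1}]$ over its symmetric elements, and so a basis of $\cB$ over $\hR$. We call them $\psi_1,\psi_2,\dots$. They lie in $\cY_{n(n+1)/2}$.

By (S1) and Lemma~\ref{symbols}, $E_r(Y)$ induces $D_r$. So Lemma~\ref{basis} identifies $\cD\otimes\hR$, modulo trivial operators, with the free $\hR$-module
\[
M=\F(x)\otimes_\F\cB .
\]
Operators induced by $\cR_NH$ have their classes in the direct summand $\cR_N\otimes\cB$.

\begin{lemma}\label{trivial}
If $L(z(\lambda))\Phi_\lambda=0$ for almost all $\lambda$, then $L$ is trivial.
\end{lemma}

\begin{proof}
After clearing denominators in $x$, the class of $L$ is $\sum_jp_j(x,z)\psi_j$ with $p_j\in\cR_N\otimes\hR$ for some $N$. For almost all $\lambda$, every $\lambda+\kappa$ with $|\kappa|\le N$ is a partition with $n$ distinct positive parts. For such $\lambda$ consider the multiplication map $\cR_N\otimes\cR^\lambda\to\cR$.

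Its image is $H$-stable by \eqref{leib}. It contains each of these $\Phi_{\lambda+\kappa}$, by Lemma~\ref{factor} and $|\kappa|$ applications of Theorem~\ref{main}. By (S2) it therefore contains $\bigoplus_\kappa\cR^{\lambda+\kappa}$, which has dimension $|W|\dim\cR_N$. So the map is injective.

The $|W|$ vectors $\psi_j\Phi_\lambda$ span $H\Phi_\lambda=\cR^\lambda$, so they are a basis of it. Injectivity now gives $p_j(x,z(\lambda))=0$ for almost all $\lambda$, and so $p_j=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{class} and \ref{order}}

\begin{proof}[Proof of Theorem \ref{class}]
Take a path from $0$ to $\nu$ in $\Z^n$ with unit steps, and compose the operators $R_\delta(q^\kappa z)$ for its steps $\kappa\to\kappa+\delta$. The result is a ladder operator of shift $\nu$ with multiplier $\prod\Gamma_\delta(q^\kappa z)\neq0$, and its class lies in $\cR\otimes\cB$. For one shortest path, divide this class by the greatest common divisor of its coordinates in an $\hR$-basis of $M$. Call the result $L^0$, and its multiplier $\Gamma^0$.

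By Lemma~\ref{trivial}, the class of any ladder operator of shift $\nu$ is an $\F(z)$-multiple of $L^0$. It is then an $\hR$-multiple, because the coordinates of $L^0$ have no common factor.

We can represent $L^0$ as $\sum_jg_j(z)h_j$ with $g_j\in\hR$ and $h_j\in\cR\,\cY_{n(n+1)/2}$. Let $K_j\in\cA$ be induced by $Uh_j$. Replacing $h_j$ by $K_j$ does not increase the order, and by Lemma~\ref{trivial} it does not change the class. Evaluating at $x(0)$ and using Lemma~\ref{pieri}(a), we see that $\Gamma^0=\sum g_jK_j^*(1)$ is a Laurent polynomial. By (L2), it remains to show that $\Gamma^0$ and $\Gamma_\nu$ divide each other.

\emph{$\Gamma^0$ divides $\Gamma_\nu$.} The multiplier of a path is a product of binomials $f=1-\theta q^kz^\xi$ with $k\in\Z$. Here either $\xi=\pm\epsilon_i$ and $\theta\in\{\hat a,\hat b,\hat c,\hat d\}$, or $\xi=\pm\epsilon_i\pm\epsilon_j$ and $\theta=t$. These binomials are irreducible, and no two are associates. Attach to $f$ the half-space
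\[
\Omega_f=\{\kappa\in\Z^n:\xi\cdot\kappa\le k\}.
\]
The exponent of $f$ in the multiplier of a path is the number of steps that leave $\Omega_f$. Its exponent in $\Gamma_\nu$ is $1$ if $0\in\Omega_f$ and $\nu\notin\Omega_f$, and is $0$ otherwise. Both $\Omega_f$ and its complement are connected by unit steps, so for each $f$ some path has the same exponent as $\Gamma_\nu$. Since $\Gamma^0$ divides the multiplier of every path, it divides $\Gamma_\nu$.

\emph{$\Gamma_\nu$ divides $\Gamma^0$.} First let $\nu=\epsilon_1$. Then $L^0\in\cR_1\otimes\cB$, so we may take $h_j\in\cR_1H$. Comparing leading coefficients and using \eqref{lead}, we get
\[
\Gamma^0=V(z_1;z^{(1)})\sum_jg_j\,\sigma(x_1^{-1}h_j).
\]
The sum is a Laurent polynomial, and the numerator of $V$ in lowest terms is $\Gamma_{\epsilon_1}$. So $\Gamma_{\epsilon_1}$ divides $\Gamma^0$. By (L1), for every unit step $\delta$, the multiplier of each ladder operator of shift $\delta$ is divisible by $\Gamma_\delta$.

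Now let $\nu$ be arbitrary, and suppose that a factor $f$ of $\Gamma_\nu$ does not divide $\Gamma^0$. Choose a unit step $\kappa\to\kappa+\delta$ that leaves $\Omega_f$. Compose a path from $\kappa$ to $0$ inside $\Omega_f$, the operator $L^0$, and a path from $\nu$ to $\kappa+\delta$ outside $\Omega_f$. For almost all $\lambda$ the product sends $\Phi_{\lambda+\kappa}$ to $\Gamma(z(\lambda))\Phi_{\lambda+\kappa+\delta}$, where $f$ does not divide $\Gamma$. After the substitution $z\mapsto q^{-\kappa}z$ this product is a ladder operator of shift $\delta$, so $\Gamma_\delta(q^\kappa z)$ divides $\Gamma$. But $f$ divides $\Gamma_\delta(q^\kappa z)$, a contradiction. Since $\Gamma_\nu$ is squarefree, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
The operator \eqref{R} is $D_n^+$ plus terms of order less than $n$. Let $\cB'$ be the $\hR$-span of $\cY_{n-1}$ in $\cB$. Suppose that a nontrivial ladder operator of shift $\pm\epsilon_i$ has order less than $n$. By Theorem~\ref{class} and Lemma~\ref{basis}, there is a nonzero $f\in\hR$ such that the class of $fD_n^+$ lies in $\F(x)\otimes\cB'$. The classes of $D_r$, $D_r^+$, $D_r^\circ$ for $r<n$ lie there too. By Lemma~\ref{factor} all these classes also lie in $\cR_1\otimes\cB$, and hence in $\cR_1\otimes\cB'$.

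Choose $\lambda$ so that $f(z(\lambda))\ne0$ and all $\lambda\pm\epsilon_j$ are partitions. Put $Z=\cY_{n-1}\Phi_\lambda$. By Theorem~\ref{main}, the space $U\cR_1Z$ contains the $2n+1$ independent polynomials $\Phi_\lambda$ and $\Phi_{\lambda\pm\epsilon_j}$. We reach a contradiction by showing that its dimension is at most $2n$.

From \eqref{leib} we obtain, for $0<j<n$,
\[
Ux_{j+1}=Ux_jT_j,\qquad Ux_n^{-1}=Ux_nT_n+(a+b)U,\qquad Ux_j^{-1}=Ux_{j+1}^{-1}T_j .
\]
The space $Z$ is $H_W$-stable by \eqref{bern}, so $U\cR_1Z=Ux_1Z+\F\Phi_\lambda$. Let $U'$ be the symmetrizing idempotent for $T_2,\dots,T_n$. It commutes with $x_1$, so $Ux_1Z=Ux_1U'Z$. By \eqref{bern}, every element of $U'Z$ is $g^\dagger\Phi_\lambda$ for some $g\in\hR_{n-1}$ symmetric in $z_2,\dots,z_n$.

Put $\zeta_j=z_j+z_j^{-1}$. The $k$th elementary symmetric function of $\zeta_2,\dots,\zeta_n$ is a polynomial of degree $k$ in $\zeta_1$ with coefficients in $\hR^W$. Hence $g$ is an $\hR^W$-linear combination of the $z_1^k$ with $|k|\le n-1$. By (S1), $U'Z$ lies in the span of the $2n-1$ vectors $Y_1^k\Phi_\lambda$. Thus $\dim U\cR_1Z\le2n$.
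\end{proof}

\section{The Kirillov--Noumi problem}

Fix $1\le m\le n$. If $\lambda$ has at most $m$ parts, then $z_j(\lambda)=\hat at^{n-j}$ for $j>m$, and
\[
w_\lambda=z_1(\lambda)\cdots z_m(\lambda)=\rho_m\,q^{|\lambda|}
\]
depends only on the degree of $\Phi_\lambda$.

\begin{theorem}\label{columns}
{\rm(a)} There is a polynomial $B_m(w)$ of degree $2^m-1$, with coefficients in $\cA$, such that for every $\lambda$ with at most $m$ parts, and $z=z(\lambda)$,
\[
B_m(w_\lambda^{\pm1})\,\Phi_\lambda=\Gamma_{\pm(1^m)}(z)\prod_{\varnothing\ne I\subset\{1,\dots,m\}}\Big(1-\prod_{i\in I}z_i^{\pm2}\Big)\ \Phi_{\lambda\pm(1^m)} .
\]
The constant is nonzero whenever $\lambda\pm(1^m)$ is a partition.

{\rm(b)} Let $K_1,\dots,K_N$ be difference operators. Suppose that for every $\lambda$ with at most $m$ parts, $\Phi_{\lambda+(1^m)}$ is an $\F$-linear combination of $K_1\Phi_\lambda,\dots,K_N\Phi_\lambda$. Then $N\ge2^m$.
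\end{theorem}

The case $N=1$ of (b) rules out an operator independent of $\lambda$, in any normalization of the polynomials. This includes operators with reflections, since they act on $\cR^W$ as difference operators. On the other hand, (a) builds each $\Phi_\lambda$ from $1$ by adding its columns in order of increasing height, just as in type $A$.

\begin{proof}
Let $\eta,\eta'$ range over $\{\pm1\}^m\times\{0\}^{n-m}$, and let $W_m$ be the group of permutations and inversions of $z_1,\dots,z_m$.

(a) By (L1) we may average $L_{(1^m)}$ over the permutations of $z_1,\dots,z_m$ without changing its multiplier. Let $L^\eta$ be obtained from this average by substituting $z_i^{\eta_i}$ for $z_i$, $i\le m$. It has shift $\eta$ and multiplier $\Gamma_\eta$. Form the interpolating polynomial
\[
\widetilde B(w;z)=\sum_\eta L^\eta(z)\prod_{\eta'\ne\eta}(1-wz^{-\eta'}),
\]
and put $z_j=\hat at^{n-j}$ for $j>m$. The result is $W_m$-invariant in $z$.

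After this specialization the left side of \eqref{gen} is $\pi_{n-m}(u)\prod_{i\le m}\br{z_i}u$, so the $E_r(z)$ generate the $W_m$-invariant Laurent polynomials. We can therefore write $\widetilde B=\sum_jC_j\,f_j(w;E_1,\dots,E_n)$, with $C_j\in\cA$ and polynomials $f_j$ of degree less than $2^m$ in $w$. Define
\[
B_m(w)=\sum_jC_j\,f_j(w;D_1,\dots,D_n).
\]
Then $B_m(w)\Phi_\lambda=\widetilde B(w;z(\lambda))\Phi_\lambda$. At $w=w_\lambda^{\pm1}$ only the term $\eta=\pm(1^m)$ survives, and (L2) gives the formula. The factors indexed by $I$ involve $\hat a$, so they do not vanish. By (b), the degree of $B_m$ is exactly $2^m-1$.

(b) Again put $z_j=\hat at^{n-j}$ for $j>m$. We use vectors over $\F(z_1,\dots,z_m)$, indexed by the partitions $\mu$ that are admissible for all the $K_j$. Let $F^j$ be the vector $(F_\mu)_\mu$ that \eqref{Fmu} attaches to $K_j$. It is $W_m$-invariant, because $K_j$ does not depend on $z$. Let $G^\eta=(\hat\Phi_\mu(q^\eta z))_\mu$, and let $r$ be the rank of $F^1,\dots,F^N$.

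By hypothesis, at each point $z(\lambda)$ the vector $G^{(1^m)}$ is a combination of the $F^j$. So all minors of size $r+1$ of $(F^1,\dots,F^N,G^{(1^m)})$ vanish at these points, and by density they vanish identically. Thus $G^{(1^m)}$ lies in the span of the $F^j$. This span is $W_m$-stable, so it contains all $2^m$ vectors $G^\eta$.

Finally choose $\lambda$, with $m$ parts, so that every $\lambda+\eta$ is a partition. At $z(\lambda)$ the $G^\eta$ become the vectors $(\Phi_{\lambda+\eta}(x(\mu)))_\mu$, which are independent by density. So the $G^\eta$ are independent, and $N\ge r\ge2^m$.
\end{proof}

The operators $B_m$, and the $L_\nu$ with $|\nu|>1$, are obtained from \eqref{R} by the finite procedures above. We do not have closed formulas for them.

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{b} Bangerezako G., The factorization method for the Askey--Wilson polynomials, {\it J. Comput. Appl. Math.} {\bf 107} (1999), 219--232.

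\bibitem{cgr} Colmenarejo L., Gagnon L., Ram A., Formulas for Koornwinder polynomials, arXiv:2608.02810.

\bibitem{dk} Di Francesco P., Kedem R., Macdonald duality and the proof of the quantum Q-system conjecture, arXiv:2112.09798.

\bibitem{glp} Garc\'\i a Fuertes W., Lorente M., Perelomov A., An elementary construction of lowering and raising operators for the trigonometric Calogero--Sutherland model, math-ph/0110038.

\bibitem{kin} Kirillov A., Noumi M., $q$-difference raising operators for Macdonald polynomials and the integrality of transition coefficients, {\it CRM Proceedings and Lecture Notes} {\bf 22} (1999), 227--243, q-alg/9605005.

\bibitem{kin1} Kirillov A., Noumi M., Affine Hecke algebras and raising operators for Macdonald polynomials, {\it Duke Math. J.} {\bf 93} (1998), 1--39, q-alg/9605004.

\bibitem{kns} Komori Y., Noumi M., Shiraishi J., Kernel functions for difference operators of Ruijsenaars type and their applications, {\it SIGMA} {\bf 5} (2009), 054, arXiv:0812.0279.

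\bibitem{ko} Koornwinder T., Askey--Wilson polynomials for root systems of type BC, {\it Contemp. Math.} {\bf 138} (1992), 189--204.

\bibitem{ko1} Koornwinder T., Lowering and raising operators for some special orthogonal polynomials, {\it Contemp. Math.} {\bf 417} (2006), 227--238, math/0505378.

\bibitem{ko2} Koornwinder T., The structure relation for Askey--Wilson polynomials, math/0601303.

\bibitem{lv} Lapointe L., Vinet L., Rodrigues formulas for the Macdonald polynomials, {\it Adv. Math.} {\bf 130} (1997), 261--279.

\bibitem{m} Macdonald I., Affine Hecke algebras and orthogonal polynomials, Cambridge University Press, 2003.

\bibitem{n} Noumi M., Macdonald--Koornwinder polynomials and affine Hecke algebras, {\it RIMS Kokyuroku} {\bf 919} (1995), 44--55 (in Japanese).

\bibitem{r} Rains E., $BC_n$-symmetric polynomials, {\it Transform. Groups} {\bf 10} (2005), 63--132, math/0112035.

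\bibitem{sa2} Sahi S., Nonsymmetric Koornwinder polynomials and duality, {\it Ann. of Math.} {\bf 150} (1999), 267--282, q-alg/9710032.

\bibitem{sa} Sahi S., Raising and lowering operators for Askey--Wilson polynomials, {\it SIGMA} {\bf 3} (2007), 002, math/0701134.

\bibitem{v1} van Diejen J., Commuting difference operators with polynomial eigenfunctions, {\it Compositio Math.} {\bf 95} (1995), 183--233, funct-an/9306002.

\bibitem{v2} van Diejen J., Self-dual Koornwinder--Macdonald polynomials, {\it Invent. Math.} {\bf 126} (1996), 319--339, q-alg/9507033.

\end{thebibliography}
\end{document}
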